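\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Method}{Method}
\numberwithin{equation}{section}

\newcommand{\PPL}{\operatorname{PPL}}
\newcommand{\PAL}{\operatorname{PAL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
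\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}}

\begin{document}

\title{A Torelli theorem for principal analytic link theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of a normal complex surface singularity can be
recovered from the links of finite tuples of holomorphic functions on
it. These links always determine the geometric genus, the multiplicity
and the Gorenstein property. When there are enough $2$--forms they
also determine moduli, up to an automorphism of $\CC$. For instance,
they recover a weighted homogeneous singularity from among all
weighted homogeneous ones. For a hypersurface over $\Qbar$ of
multiplicity $d\ge5$ with integral tangent cone, they recover the
equation modulo terms of degree $2d-4$, which is within two of the
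best possible order. We also show that realizability of coloured links
in one fixed homology sphere contains realizability of rank three
matroids over $\CC$.
\end{abstract}
\maketitle

\section{Principal links and analytic type}

Let $M$ be the oriented link of a normal complex surface singularity.
Usually many analytic types share this link. Neumann and Pichon
\cite{NP} proposed to tell them apart by the links which their
functions cut out in $M$. N\'emethi, Neumann and Pichon \cite{NNP}
extended the proposal to tuples of functions.

\begin{definition}
A \emph{coloured link} is a multilink $L=L_1\amalg\dots\amalg L_n$ in
$M$ whose components are partitioned into colours $L_i$. It is
\emph{principal} on a normal surface singularity $(X,0)$ if there are
germs $f_1,\dots,f_n\colon(X,0)\to(\CC,0)$, no two with a common
branch, and one orientation preserving homeomorphism from $M$ to the
link of $X$ taking each $L_i$ to the multilink of $f_i$. The set of
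these $L$ is the \emph{principal analytic link theory} $\PAL(X)$. The
union of the $\PAL(X)$ over all $X$ with link $M$ is denoted by
$\PPL(M)$.
\end{definition}

By plumbing calculus \cite{Neumann}, the coloured link of
$(f_1,\dots,f_n)$ is equivalent to the minimal good resolution graph
of $f_1\cdots f_n$, with colours and multiplicities on the arrows. We
use it only in this form.

The two problems posed in \cite{NNP} are to describe $\PPL(M)$ and to
describe its subsets $\PAL(X)$. For a rational singularity $\PAL(X)$
depends only on $M$ \cite{Artin66}. The main theorem of \cite{NNP}
gives, in every integral homology sphere link with three exceptions,
potentially principal knots which cannot be realized together. Later
Nagy and N\'emethi developed the Abel map of a surface singularity
\cite{NN1}. For rational homology sphere links they used it to find
the cycles of functions on a generic analytic structure \cite{NN2},
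and they have recently studied when such cycles determine the
Lipschitz inner rates \cite{NN3}.

So $\PAL(X)$ is known to depend on the analytic structure. In this
paper we go in the opposite direction and reconstruct the analytic
structure from $\PAL(X)$. One ambiguity is unavoidable. Applying a
field automorphism $\sigma$ of $\CC$ to polynomial equations of $X$
gives a \emph{conjugate} singularity $X^\sigma$, and
$\PAL(X^\sigma)=\PAL(X)$ (Remark \ref{rk:abstract}).

\begin{example}\label{ex:Brieskorn}
Let $a_1,\dots,a_n\ge2$ be pairwise coprime, with
\begin{equation}\label{eq:many}
 \sum_i 1/a_i<n-3.
\end{equation}
This inequality is automatic for $n\ge5$. For distinct nonzero
$\lambda_3=1,\lambda_4,\dots,\lambda_n$ put
\[
 X(\lambda)=\{z\in\CC^n\mid z_i^{a_i}=z_1^{a_1}-\lambda_iz_2^{a_2},
 \ i=3,\dots,n\}.
\]
All of these are of splice type, and their link is the Seifert
homology sphere $M(a_1,\dots,a_n)$. We will see that
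$\PAL(X(\lambda))\subset\PAL(X(\mu))$ if and only if $\lambda$ and
$\mu$ satisfy the same polynomial equations over $\QQ$. In particular
one homology sphere carries infinitely many pairwise incomparable
principal analytic link theories.
\end{example}

To state the general result, let $\tX\to X$ be a good resolution with
exceptional curve $E=\sum_vE_v$. We write $v$ also for the order of
vanishing along $E_v$, and $\gr_v\OO_X$ for the graded ring of this
valuation. For a cycle $l=\sum l_vE_v\ge0$ put
\[
 F_X(l)=\{f\in\OO_X\mid v(f)\ge l_v\text{ for all }v\},\qquad
 h_X(l)=\dim\OO_X/F_X(l).
\]

\begin{definition}
Fix $v$. A holomorphic $2$--form on $X\setminus0$ has \emph{level}
$j$ if it has pole order $j+1$ along $E_v$. Let $\Omega_{\le j}$ be
the space of forms of level at most $j$. For $j\ge1$, the leading
coefficients
\[
 P_j=\Omega_{\le j}/\Omega_{\le j-1}
\]
form a finite dimensional space of meromorphic sections of a line
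bundle on $E_v$. We say that $P_j$ \emph{separates points} if the
morphism it defines on $E_v$ is injective.

For $1\le j\le J$ and $s=J-j+1$, a basis of
$\Omega_{\le J}/\Omega_{\le j-1}$ defines, if $P_J\neq0$, a rational
map from the nonreduced curve $sE_v$ to a projective space. We call
the closure of its scheme theoretic image the \emph{canonical image}
$\Sigma_v^{j,J}(X)$.
\end{definition}

Our main result makes no assumption on the link.

\begin{theorem}\label{main}
Let $X$ and $Y$ be normal surface singularities with the same link and
with $\PAL(X)\subset\PAL(Y)$. For every good resolution $\tX$ of $X$
there is a good resolution $\tY$ of $Y$ with the same graph such that
the following hold.
\begin{enumerate}
\item $X$ and $Y$ have the same geometric genus and multiplicity, and
 one is Gorenstein if and only if the other is. Moreover
 $h_X(l)=h_Y(l)$ for all $l\ge0$, and $h^1(\OO_l)$ is the same on
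 $\tX$ and $\tY$ for all $l\ge E$.
\item If some $P_j$, $j\ge1$, separates the points of $E_v\subset\tX$,
 then $\gr_v\OO_Y\cong(\gr_v\OO_X)^\sigma$ as graded $\CC$--algebras,
 for some automorphism $\sigma$ of $\CC$.
\item If $\tX\to X$ is defined over $\Qbar$, and $1\le j\le J$ are
 such that $\dim P_i\ge2$ for $j\le i\le J$, then $\Sigma_v^{j,J}(Y)$
 is projectively equivalent to a Galois conjugate of
 $\Sigma_v^{j,J}(X)$.
\end{enumerate}
\end{theorem}

Rational singularities can have moduli, so some hypothesis is needed
in (2). We do not claim that ours is the weakest possible.

A weighted homogeneous singularity has coordinate ring
$\bigoplus_{n\ge0}H^0(E_v,\lfloor nD\rfloor)$, where $E_v$ is its
central curve and $D$ is a $\QQ$--divisor \cite{Pinkham}. For these
singularities part (2) gives a complete answer.

\begin{corollary}\label{cor:wh}
Let $X$ and $Y$ be weighted homogeneous with the same link. Assume
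that, for $X$, the system $|K_{E_v}-\lfloor jD\rfloor|$ separates
points for some $j\ge1$. Then
\[
 \PAL(X)\subset\PAL(Y)\iff\PAL(X)=\PAL(Y)\iff
 Y\cong X^\sigma\text{ for some }\sigma.
\]
If $E_v$ is rational, the assumption says that
$\deg\lfloor jD\rfloor\le-3$ for some $j\ge1$.
\end{corollary}

Part (3) sees the terms of higher order.

\begin{corollary}\label{cor:hyp}
Let $X=\{f=0\}\subset\CC^3$ be an isolated singularity of
multiplicity $d\ge5$, with $f=f_d+f_{d+1}+\cdots$.
\begin{enumerate}
\item Suppose that $f\in\Qbar[x,y,z]$ and $f_d$ is irreducible. Then
 every normal surface singularity $Y$ with $\PAL(X)\subset\PAL(Y)$ is
 a hypersurface. In suitable coordinates its equation is congruent to
 a Galois conjugate of $f$ modulo $(x,y,z)^{2d-4}$.
\item Suppose that $f_d$ defines a smooth plane curve. Then $\PAL(X)$
 depends only on $f$ modulo $(x,y,z)^{2d-2}$.
\end{enumerate}
\end{corollary}

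The hypothesis that $f$ be defined over $\Qbar$ cannot be dropped
(Remark \ref{rk:Qbar}).

For the other problem of \cite{NNP}, recall that membership of a link
with one colour in $\PPL(M)$ is decided by linear algebra
\cite{NP}. With many colours the problem contains the
realization problem for matroids, which is universal among systems of
polynomial equations over $\QQ$ by the constructions of von Staudt and
Mn\"ev \cite{Mnev}.

\begin{theorem}\label{matroid}
Fix $M=M(a_1,\dots,a_n)$ as in Example \ref{ex:Brieskorn}. To each
simple matroid $\MM$ of rank three one can associate an explicit
coloured link $L(\MM)\subset M$ such that $L(\MM)\in\PPL(M)$ if and
only if $\MM$ is realizable over $\CC$. For every $t$ there is a
coloured link outside $\PPL(M)$ such that any $t$ of its colours form
a link in $\PPL(M)$.
\end{theorem}

Theorem \ref{main} is in the spirit of Zilber's reconstruction of a
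curve from its abstract Jacobian \cite{Zilber}, of its extension to
generalized Jacobians \cite{CDH}, and of the reconstruction of
varieties from linear equivalence \cite{KLOS}. We do not use those
results: here the curves are nonreduced, and we start from a
homomorphism of groups which is not known to be bijective. We do use
the description of divisor classes by residues from \cite{NN1}. The
use of a Gauss map is borrowed from Andreotti's proof of Torelli's
theorem \cite{Andreotti}. Matroids were used by Cartwright
\cite{Cartwright} in the related problem of lifting tropical divisors.

\section{Two ways of comparing analytic structures}

In this section and in the proof of Theorem \ref{main} we assume
$\PAL(X)\subset\PAL(Y)$. We first turn this inclusion into a map from
curves on $X$ to curves on $Y$. Two methods then give opposite
inequalities between the geometric genera, and together they prove
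part (1). Objects attached to $Y$ carry a prime. A \emph{curvette} is
a smooth curve germ transverse to $E$ at a smooth point of $E$. The
\emph{contact} of two curvettes is their intersection multiplicity.

Both singularities are algebraic \cite[Theorem 3.8]{Artin69}. Choose a
countable algebraically closed field $k\subset\CC$ over which
$\tX\to X$ is defined; for part (3) take $k=\Qbar$. Choose a sequence
of blow-ups of $k$--points
\[
 X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
\]
which starts at the minimal good resolution, passes through $\tX$, and
eventually blows up every $k$--point of the exceptional curve of every
$X_n$.

\begin{lemma}\label{le:tower}
There is a sequence of blow-ups $Y_0\leftarrow Y_1\leftarrow\cdots$ of
the minimal good resolution of $Y$, with the same sequence of graphs,
with the following property. For each $n$ and each nonzero
$f\in\OO_X$, some $g\in\OO_Y$ has the same orders along the
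exceptional curves of $Y_n$ as $f$ has along those of $X_n$.
\end{lemma}

\begin{proof}
Let $S_n$ be the set of sequences $Y_0\leftarrow\dots\leftarrow Y_n$
together with compatible identifications of their graphs with those of
$X_0,\dots,X_n$. This is a complex variety, possibly reducible, and
$S_{n+1}\to S_n$ is a morphism. Let $l$ be the cycle of a function on
$X_n$. The condition that $l$ be the cycle of some $g$ on $Y_n$ is
constructible on $S_n$, since $g$ matters only modulo a fixed power of
$\mm_Y$. There are countably many such conditions.

Any finitely many of them can be satisfied. Indeed, suppose they come
from $f_1,\dots,f_m\in\mm_X$ and concern $X_0,\dots,X_n$. After adding
general elements of a high power of $\mm_X$, no two $f_i$ have a
common branch. By hypothesis some $(g_1,\dots,g_m)$ on $Y$ has the
same graph as $(f_1,\dots,f_m)$. Blow up the minimal good resolution
of $\prod f_i$ until it dominates $X_n$, and imitate each blow-up over
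$Y$. Then imitate the contractions to $X_n,\dots,X_0$. This gives the
required point of $S_n$, because the graph determines the orders of
the $g_i$.

A decreasing sequence of nonempty constructible sets over $\CC$ has
nonempty intersection. So we can choose successively compatible points
of $S_0,S_1,\dots$, each of which extends to a solution of every
finite set of conditions.
\end{proof}

Fix such a sequence. Matching the centres of the blow-ups gives an
injective map $p\mapsto p'$ from the $k$--points of each
$E_v\subset X_n$ to $E_v'\subset Y_n$. It is bijective on the singular
points of the exceptional curves, and takes smooth points to smooth
points. A \emph{$k$--branch} is a branch at $0$ of an algebraic curve
on $X$ defined over $k$. Its infinitely near points are centres of our
blow-ups, and the corresponding centres over $Y$ define a formal
branch. We denote this map by $C\mapsto C'$. It takes curvettes at $p$
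to curvettes at $p'$ and preserves their contacts.

Formal branches have classes in the divisor class group. Indeed, for a
cycle $Z\ge E$ on any good resolution, the exponential identifies
$\OO(-Z)$ with the kernel of $\OO^*\to\OO_Z^*$ along $E$. Hence
\begin{equation}\label{eq:pic}
 \Pic(\tX)\to\Pic(Z)\text{ is injective if }
 H^1(\OO(-Z))\to H^1(\OO)\text{ is zero.}
\end{equation}
This applies to large multiples $Z$ of an anti-ample cycle, for which
$H^1(\OO(-Z))=0$. So the class of a curvette depends only on its
restriction to such a $Z$.

\begin{remark}\label{rk:abstract}
By \eqref{eq:pic} we can replace the branches of a tuple of formal
functions by nearby convergent ones, keeping the graph and keeping the
divisors principal. Thus $\PAL(X)$ is the set of graphs of tuples in
$\widehat\OO_X$, and depends only on this abstract ring. In particular
$\PAL(X^\sigma)=\PAL(X)$.
\end{remark}

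\begin{lemma}\label{le:Lambda}
The map $C\mapsto C'$ induces a homomorphism $\Lambda$ from the
subgroup of $\Cl(X)$ generated by $k$--branches to $\Cl(Y)$.
\end{lemma}

\begin{proof}
We must show that $\sum m_iC_i'$ has class zero if $\sum m_iC_i$ is
principal. Adding the divisor of a suitable function defined over $k$
reduces this to the case where $\sum m_iC_i$ is the divisor of some
$f\in\OO_X$. Choose $n$ so that the $C_i$ are curvettes at distinct
points $p_i$ of $X_n$. Choose $Z$ on $Y_n$ as in \eqref{eq:pic}, and
$t$ larger than its coefficients.

At $p_i'$ take formal coordinates with $E'=\{u=0\}$ and
$C_i'=\{x=0\}$. By Lemma \ref{le:tower} there is a $g$ with the same
orders as $f$ along the exceptional curves of $Y_n$ and, for each $i$,
along the divisor of the monomial valuation $u\mapsto1$, $x\mapsto t$.
A local equation $g_i$ of the strict transform of $g$ at $p_i'$ then
has value $tm_i$. So $g_i\in(x^{m_i},u^t)$, and the strict transform
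meets $E'$ at $p_i'$ with multiplicity at least $m_i$.

Its total intersection number with $E'$ is determined by the cycle of
$g$, so it equals $\sum m_i$. Hence it meets $E'$ nowhere else, and
$g_i$ is a unit times $x^{m_i}$ modulo $u^t$. It therefore has the
same restriction to $Z$ as $\sum m_iC_i'$.
\end{proof}

We need one more piece of notation. At any point $p\in E_v$ take
coordinates with $E_v=\{u=0\}$ and $E\subset\{ux=0\}$. Let $w_{p,t}$
be the monomial valuation $u\mapsto t$, $x\mapsto1$. For a $k$--point
$p$ its divisor occurs in our sequence, and it corresponds to that of
$w_{p',t}$.

\begin{Method}[Using functions]\label{method 1}
Let $\NN$ be the normal bundle of $E_v$. A function $f$ with $v(f)=m$
has an initial form $\ini f\in H^0(E_v,\NN^{-m})$. We have
$w_{p,t}(f)=tm+\ord_p\ini f$ if $\ord_p\ini f<t$, and
$w_{p,t}(f)\ge t(m+1)$ otherwise. So in Lemma \ref{le:tower} we may
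require in addition that
\begin{equation}\label{eq:ord}
 \ord_{p'}\ini g=\ord_p\ini f
\end{equation}
at any finite set of $k$--points $p\in E_v$.
\end{Method}

\begin{lemma}\label{le:1}
On each $X_n$, for all $l\ge0$ and all $v$,
\[
 \dim F_X(l)/F_X(l+E_v)\le\dim F_Y(l)/F_Y(l+E_v).
\]
\end{lemma}

\begin{proof}
Each quotient is a space of initial forms. Its dimension is the number
of different orders which its nonzero elements have at a given point.
Now use \eqref{eq:ord}.
\end{proof}

\begin{Method}[Using divisor classes]\label{method 2}
Put $V=H^1(X_n,\OO(-E))$. Since $H^0(\OO_E)=\CC$, this space has
dimension $p_g(X)-h^1(\OO_E)$, and the exponential embeds it in
$\Pic^0(X_n)\subset\Cl(X)$. For $l\ge E$ let $V(l)$ be the image of
$H^1(\OO(-l))$ in $V$, so that
\[
 \dim V(l)=p_g(X)-h^1(\OO_l).
\]
These spaces are defined over $k$. A subscript $k$ denotes
$k$--points.

We recall Laufer's duality (\cite{Laufer}, \cite[\S7]{NN1}). The space
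$V$ is dual to the space of $2$--forms on $X\setminus0$ modulo those
with at most simple poles along $E$. The annihilator of $V(l)$
consists of the forms with polar divisor at most $l$. The space $V$,
its embedding in $\Cl(X)$ and the pairing do not depend on the
resolution.

Let $C=\{x=0\}$ be a curvette at $p\in E_v=\{u=0\}$. A germ
$g\in u\,\CC\{u,x\}[x^{-1}]$ has a polar part along $C$, whose
coboundary is a class $[g]\in V$. It lies in $V(l)$ if $u^{l_v}$
divides $g$. With suitable normalizations, the pairing of $[g]$ with a
form $\eta$ is the coefficient of $du\wedge dx/ux$ in $g\eta$. For
$C_a=\{x=a(u)\}$ with $a(0)=0$, expanding $\log(x/(x-a))$ gives
\begin{equation}\label{eq:abel}
 [C-C_a]=\sum_{m\ge1}\frac1m\Bigl[\frac{a^m}{x^m}\Bigr]\in V.
\end{equation}
The sum is finite.

Let $\ell_p$ be the span of $[u^{l_v}/x]$ in $V(l)/V(l+E_v)$. The dual
of this quotient is a space of sections of a line bundle on $E_v$, and
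$[u^{l_v}/x]$ is evaluation at $p$. So any infinitely many of the
$\ell_p$ span the quotient. If $a=cu^{l_v}+\cdots$, the image of
\eqref{eq:abel} in the quotient is $c[u^{l_v}/x]$.

By descending induction on $l$, the group $V(l)_k$ is therefore
generated by differences of $k$--curvettes of the various $E_w$ with
contact at least $l_w$. As $C\mapsto C'$ preserves contact, $\Lambda$
is defined on $V_k$ and
\begin{equation}\label{eq:filtered}
 \Lambda(V(l)_k)\subset V'(l).
\end{equation}
For $c\in k$, the induced map on the quotients satisfies
\begin{equation}\label{eq:lines}
 \Lambda\bigl(c[u^{l_v}/x]\bigr)=c'[(u')^{l_v}/x'],
 \quad\text{with }c'\ne0\text{ if }c\ne0.
\end{equation}
\end{Method}

\begin{lemma}\label{le:2}
On each $X_n$, for all $l\ge E$ and all $v$,
\[
 \dim V(l)/V(l+E_v)\ge\dim V'(l)/V'(l+E_v).
\]
\end{lemma}

\begin{proof}
Let $r$ be the right hand side. There are infinitely many points $p'$,
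so we can choose $k$--points $p_1,\dots,p_r$ such that the classes
$[(u')^{l_v}/x']$ at the $p_i'$ form a basis. By \eqref{eq:lines}, a
nontrivial $k$--linear relation among the corresponding classes at the
$p_i$ would give a nontrivial relation in this basis.
\end{proof}

\begin{theorem}[Numerical version of Theorem \ref{main}]
\label{numerical}
Equality always holds in Lemmas \ref{le:1} and \ref{le:2}, and part
\textup{(1)} of Theorem \ref{main} holds for each pair $X_n,Y_n$.
\end{theorem}

\begin{proof}
Take a large $Z$ with $H^1(\OO(-Z))=0$ on both resolutions. Then
$h_X(Z)=\chi(\OO_Z)+p_g(X)$ and $V(Z)=0$, and likewise for $Y$. The
numbers $\chi(\OO_Z)$ and $h^1(\OO_E)$ depend only on the graph.
Summing Lemma \ref{le:1} along an increasing chain of cycles from $0$
to $Z$ gives $p_g(X)\le p_g(Y)$. Summing Lemma \ref{le:2} along a
chain from $E$ to $Z$ gives $p_g(X)\ge p_g(Y)$. Any step $l,l+E_v$
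belongs to such a chain, so all the inequalities are equalities. This
proves the assertions on $p_g$, $h_X$ and $h^1(\OO_l)$.

The multiplicity of $X$ is the intersection number of two general
elements of $\mm_X$, which can be read from their graph. Realizing
this graph on $Y$ gives $\mult Y\le\mult X$. Conversely, for large $n$
we have $\mm_X\OO_{X_n}=\OO(-l)$. Then $h_Y(l)=h_X(l)=1$, so
$\mm_Y^t\subset F_Y(tl)$ for all $t$. Therefore
\[
 \dim\OO_Y/\mm_Y^t\ge h_X(tl)\sim\tfrac12t^2\mult X,
\]
and $\mult Y\ge\mult X$.

Finally, suppose that one of the singularities is Gorenstein. If its
generating $2$--form has at most simple poles, it is a rational double
point, a simple elliptic singularity or a cusp. Every singularity with
such a graph is Gorenstein. Otherwise the form has a pole of order at
least two along some $E_v$. By duality and the equalities above, the
other singularity has a form with the same order along $E_v$.

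The divisor of that form is the sum of the numerical canonical cycle,
a cycle $l$ with $l_v=0$, and an effective divisor $H$ without
exceptional components. We have $l\cdot E_w=-H\cdot E_w\le0$ for all
$w$. If $H\ne0$, negative definiteness forces every coefficient of $l$
to be positive. So $H=0$, and this singularity is Gorenstein too.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $v$. For $j\ge1$ let $V_v^j\subset V$ be the annihilator of
$\Omega_{\le j-1}$. It equals $V(l)$ when $l_v=j$ and the other
coefficients of $l$ are large. The space $Q_j=V_v^j/V_v^{j+1}$ is dual
to $P_j$. If it is nonzero, $p\mapsto\ell_p$ extends to the morphism
$e_j$ defined by $P_j$, from $E_v$ to the space of lines in $Q_j$.

By Theorem \ref{numerical} all these spaces have the same dimensions
for $X$ and $Y$. By \eqref{eq:filtered} we have additive maps
$\Lambda_j\colon(Q_j)_k\to Q_j'$. A \emph{general} $k$--point of $E_v$
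will mean one outside a suitable finite set. As $p\mapsto p'$ is
injective, we may assume that $p'$ then avoids any given finite set.

\subsection{The field automorphism}

The following argument is that of the fundamental theorem of
projective geometry.

\begin{lemma}\label{le:sigma}
If $r=\dim Q_j\ge2$, there is a field embedding
$\sigma_j\colon k\to\CC$ such that $\Lambda_j$ is
$\sigma_j$--semilinear and takes a basis to a basis.
\end{lemma}

\begin{proof}
The images of $e_j$ and $e_j'$ are irreducible and lie in no
hyperplane. So we can choose general points $p_0,\dots,p_r$ such that
any $r$ of the lines $\ell_{p_i}$ are independent, and the same holds
for the $\ell'_{p_i'}$. Choose a basis $b_i\in(\ell_{p_i})_k$,
$1\le i\le r$, with $\sum b_i\in\ell_{p_0}$. By \eqref{eq:lines} the
vectors $b_i'=\Lambda_jb_i$ form a basis of $Q_j'$, and
$\Lambda_j(cb_i)=\alpha_i(c)b_i'$ for additive maps $\alpha_i$ with
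$\alpha_i(1)=1$. Applying \eqref{eq:lines} at $p_0$ shows that the
$\alpha_i$ are all equal. Call this map $\sigma_j$.

For general $p$, the line $\ell_p$ is spanned by a vector
$(1,y(p),\dots)$, where $y$ is a nonconstant rational function. The
images of all $k$--multiples of this vector lie on one line. Hence
$\sigma_j(c\,y(p))=\sigma_j(c)\sigma_j(y(p))$ for all $c\in k$. Every
element of $k$ is a sum of two values $y(p)$, so $\sigma_j$ is
multiplicative.
\end{proof}

Since $k$ is countable, $\sigma_j$ extends to an automorphism of
$\CC$. Replacing $X$ by the corresponding conjugate, and transporting
all our data, makes $\sigma_j$ the inclusion. Then $\Lambda_j$ extends
to a linear isomorphism $Q_j\to Q_j'$.

\subsection{The case of one level}

We prove part (2). Suppose that $e_j$ is injective. Then
$\dim Q_j\ge2$, so we may assume that $\Lambda_j$ is linear. We have
\begin{equation}\label{eq:e}
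 e_j'(p')=\Lambda_j(e_j(p))
\end{equation}
for general $p$. Our first task is to extend this to all $k$--points,
including base points and singular points of $E$.

In the coordinates which define $w=w_{p,t}$, every form can be written
$g\,du\wedge dx/ux$, with $(ux)^bg$ holomorphic for a fixed $b$. Its
level along $E_w$ is $-w(g)$. If its level along $E_v$ is $i\ge1$,
write $g=u^{-i}g_0(x)+\cdots$. Only finitely many pairs $(i,\ord g_0)$
occur. So for large $t$ the level along $E_w$ is $ti-\ord g_0$ for all
these forms. For the remaining forms it is at most $b$.

Let $\mu(p)$ be the least value of $\ord g_0$ for $i=j$, and put
$m=tj-\mu(p)$. For large $t$ it follows that
\[
 V_w^{m+1}=V_v^{j+1},\qquad V_w^m/V_v^{j+1}=e_j(p).
\]
Thus $m$ is the largest index with $\dim V_w^m>\dim V_v^{j+1}$. The
same description holds at $p'$. Theorem \ref{numerical} now gives
$\mu'(p')=\mu(p)$, and \eqref{eq:filtered}, applied to $V_w^m$, gives
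\eqref{eq:e} at $p$.

The leading coefficients $g_0\,dx/x$ are meromorphic sections of
$K_{E_v}\otimes\NN^j$. Therefore
\[
 \deg e_j^*\OO(1)=\deg(K_{E_v}\otimes\NN^j)-\sum_p(\mu(p)-1),
\]
and only $k$--points contribute to the sum. A point of $E_v'$ which is
not of the form $p'$ is a smooth point of $E'$, so $\mu'\ge1$ there.
Hence $\deg e_j'^*\OO(1)\le\deg e_j^*\OO(1)$.

By \eqref{eq:e}, $\Lambda_j$ identifies the two image curves. Since
$e_j$ is birational onto its image, the degree inequality shows that
$e_j'$ is birational too. We obtain an isomorphism
$\iota\colon E_v\to E_v'$ with $e_j'\iota=\Lambda_je_j$. As $e_j$ is
injective, \eqref{eq:e} shows that $p'=\iota(p)$ for \emph{every}
$k$--point $p$. Identify the two curves by $\iota$.

Let $f$ be a function defined over $k$, with $v(f)=n$. Apply
\eqref{eq:ord} at the zeros of $\ini f$. This gives a $g\in\OO_Y$ with
$v(g)=n$ whose initial form has these zeros with the same
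multiplicities. It has no others, since $\deg\NN'=\deg\NN$. So
$\NN^{-n}\cong\NN'^{-n}$. The values $n$ generate $\mathbb Z$, and
hence $\NN\cong\NN'$.

Fix an isomorphism. Both graded rings now lie in
$\bigoplus_nH^0(E_v,\NN^{-n})$, and each $\ini f$ as above is a
constant multiple of an $\ini g$. Thus
$\gr_v\OO_X\subset\gr_v\OO_Y$. They are equal because
$h_X(nE_v)=h_Y(nE_v)$ for all $n$. This proves part (2).

\begin{proof}[Proof of Corollary \ref{cor:wh} and Example
\ref{ex:Brieskorn}]
For the central curve, $\gr_v\OO_X$ is the coordinate ring of $X$. The
forms of weight $-j$ have level $j$, and they form the space
$H^0(K_{E_v}-\lfloor jD\rfloor)$ \cite{Watanabe}. So this space is
$P_j$. As $X$ is not rational, the graph determines its central
vertex. The corollary follows from part (2) and Remark
\ref{rk:abstract}.

For $X(\lambda)$, put $A=\prod a_i$ and give $z_i$ weight $A/a_i$. The
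generating form $\omega$ has level
\[
 N=(n-2)A-\sum_iA/a_i.
\]
By \eqref{eq:many}, $j=N-A\ge1$. The space $P_j$ is spanned by
$z_1^{a_1}\omega$ and $z_2^{a_2}\omega$, whose ratio is a coordinate
on the central curve. So the corollary applies. This coordinate takes
the values $0,\infty,1,\lambda_4,\dots,\lambda_n$ at the $n$ legs of
the graph, which are pairwise different. Hence
$X(\mu)\cong X(\lambda)^\sigma$ exactly when $\mu=\sigma(\lambda)$.
\end{proof}

\subsection{The case of several levels}

We prove part (3). Here $k=\Qbar$, and $\dim Q_i\ge2$ for
$j\le i\le J$. Put $s=J-j+1$ and
\[
 Q=V_v^j/V_v^{J+1},\qquad Q^*=\Omega_{\le J}/\Omega_{\le j-1}.
\]
Let $\mathcal A$ be the local ring of $sE_v$ at its generic point.
Division by a form $\eta_0$ of level $J$ embeds $Q^*$ in $\mathcal A$.
The subalgebra generated by $Q^*/\eta_0$ is the coordinate ring of the
chart $\eta_0\neq0$ of $\Sigma_v^{j,J}(X)$, and the canonical image is
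the scheme theoretic closure of this chart. So part (3) follows from
the next statement.

\begin{proposition}\label{prop:higher}
After replacing $X$ by a conjugate, there is a linear isomorphism
$S\colon Q^*\to Q'^*$ which preserves levels and has the following
property. For any $\eta_0$ of level $J$, the map
$\eta/\eta_0\mapsto S\eta/S\eta_0$ extends to an isomorphism between
the $\CC$--subalgebras of $\mathcal A$ and $\mathcal A'$ generated by
these quotients.
\end{proposition}

\begin{proof}
At a general point, each of $P_j,\dots,P_J$ contains a section which
does not vanish and a section which vanishes to order exactly one. We
use only such points, on both $X$ and $Y$. For a curvette
$C=\{x=0\}$ at such a point put
\[
 T_C=\{[a/x]\mid a\in u^j\CC[u]/(u^{J+1})\}\subset Q.
\]
This space has dimension $s$, and its graded pieces are the lines
$\ell_p\subset Q_i$.

\step{Step 1: $\Lambda$ takes $(T_C)_k$ into $T_{C'}$}
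Consider the polynomial map $a'\mapsto[C'-C'_{a'}]$ from
$(u')^j\CC[u']/((u')^{J+1})$ to $Q'$, where $C'_{a'}=\{x'=a'\}$. Pair
it with a form of level $i$ whose leading coefficient does not vanish
at $p'$. By \eqref{eq:abel}, the result is a nonzero multiple of the
$i$-th coefficient of $a'$ plus a polynomial in the earlier
coefficients. So the map is a closed embedding. Its image $W'$ is
smooth, with tangent space $T_{C'}$ at $0$.

Let $a\in u^jk[u]$. An additive map is $\QQ$--linear, so for $t\in\QQ$
\[
 \sum_{m\ge1}\frac{t^m}m\,\Lambda\Bigl[\frac{a^m}{x^m}\Bigr]
 =\Lambda[C-C_{ta}]\in W'.
\]
The left hand side is a polynomial in $t$, so it lies in $W'$ for all
$t\in\CC$. Differentiating at $t=0$ gives $\Lambda[a/x]\in T_{C'}$.

\step{Step 2: $\Lambda\colon Q_k\to Q'$ is semilinear}
Let $\tau\ne\sigma$ be embeddings of $k$ in $\CC$, and let $y$ be a
nonconstant rational function on $E_v$ defined over $k$. Then
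\begin{equation}\label{eq:dense}
 \{(\tau p,\sigma y(p))\mid p\text{ general}\}
 \text{ is Zariski dense in }E_v^\tau\times\CC.
\end{equation}
To see this, choose $c_0$ with $\tau c_0\ne\sigma c_0$. The points
$(\tau c,\sigma c)$ with $c\in\QQ+\QQ c_0$ are Zariski dense in
$\CC^2$. All but finitely many of them lie in the image of our set
under $y^\tau\times\mathrm{id}$.

Use on each $Q_i$ and $Q_i'$ the bases of Lemma \ref{le:sigma}. The
ratio of two coordinates gives nonconstant functions $y$ on $E_v$ and
$y'$ on $E_v'$ with $y'(p')=\sigma_iy(p)$. Any two rational functions
on $E_v'$ are algebraically dependent. So \eqref{eq:dense} shows that
$\sigma_j=\dots=\sigma_J$. Call this embedding $\sigma$.

Let $R=k\otimes_\QQ\CC$. Since $k=\Qbar$, this ring is a directed
union of finite products of copies of $\CC$. Its maximal ideals are
the kernels $\mathfrak n_\tau$ of the maps
$c\otimes z\mapsto\tau(c)z$. Its localizations at these ideals are
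fields, and $\mathfrak n_\tau^2=\mathfrak n_\tau$. It acts on additive
maps $D$ from a $k$--vector space to a complex vector space by
$((c\otimes z)D)(q)=zD(cq)$. Such a map is $\sigma$--semilinear
exactly when $\mathfrak n_\sigma D=0$.

We claim that any additive map $D\colon(Q_i)_k\to Q'_{i'}$, with
$j\le i,i'\le J$, which takes $(\ell_p)_k$ into $\ell'_{p'}$ for
general $p$ is $\sigma$--semilinear. Let $D_1,D_2$ be two of its
coordinates. For a nonconstant $y$ as above we have
$D_2(q)=\sigma y(p)\,D_1(q)$ for $q\in(\ell_p)_k$. So the
$\CC$--linear extension of $(q_1,q_2)\mapsto D_1q_1-D_2q_2$ factors
through the $R$--module
\[
 U=\bigl((Q_i)_k\otimes_\QQ\CC\bigr)^2\big/
 \bigl\langle(q\otimes\sigma y(p),\,q\otimes1)\mid
 p\text{ general},\ q\in(\ell_p)_k\bigr\rangle_\CC.
\]
The lines $\ell_p$ span $Q_i$, so \eqref{eq:dense} gives
$U/\mathfrak n_\tau U=0$ for $\tau\ne\sigma$. Hence every localization
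of $\mathfrak n_\sigma U$ at a maximal ideal is zero. So
$\mathfrak n_\sigma U=0$, which proves the claim.

Now consider the additive maps $Q_k\to Q'$ which take each $(T_C)_k$
into $T_{C'}$ and raise the index of the filtration by at least $t$.
They form an $R$--module $H_t$. The maps which an element of $H_t$
induces from $(Q_i)_k$ to $Q'_{i+t}$ satisfy the hypothesis of the
claim. Therefore $\mathfrak n_\sigma H_t\subset H_{t+1}$. We have
$\Lambda\in H_0$ by Step 1, and $H_s=0$. Thus
$\mathfrak n_\sigma\Lambda=\mathfrak n_\sigma^s\Lambda=0$, as required.

After conjugating $X$, the map $\Lambda$ extends to a linear map
$Q\to Q'$. It is an isomorphism on the graded pieces by Lemma
\ref{le:sigma}. Let $S$ be its inverse transpose.

\step{Step 3: $S$ respects multiplication}
Regard $Q^*$ and $Q'^*$ as subspaces of $\mathcal A$ and
$\mathcal A'$ by means of $\eta_0$ and $S\eta_0$, so that $S(1)=1$.
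Remove from $E_v$ the points which are not general and the zeros of
the leading coefficient of $\eta_0$. The complex curvettes at the
remaining points, taken modulo $u^s$, form a smooth irreducible
variety $\mathcal J$ of dimension $s$.

For $C=\{x=0\}$ in $\mathcal J$ put $B_C=\OO_C/(u^s)$. By our choice
of points, $Q^*\to\CC[u,x]/(u^s,x^2)$ is surjective on each graded
piece, hence surjective. So restriction $Q^*\to B_C$ is onto. Its
kernel $I_C$ is the annihilator of $T_C$, and the map
\[
 \partial\colon I_C\to B_C,\qquad h\mapsto(\partial h/\partial x)|_C,
\]
is onto as well.

Consider the Gauss map $\gamma\colon C\mapsto I_C$ from $\mathcal J$
to a Grassmannian of $Q^*$. Moving $C$ to $\{x=tb(u)\}$, with
$b\in B_C$, shows that the differential of $\gamma$ is
\[
 b\longmapsto -b\,\partial\in\operatorname{Hom}(I_C,B_C).
\]
So $\gamma$ is an immersion, and the closure $\Gamma$ of its image is
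irreducible of dimension $s$. The same holds for $Y$. By Step 1,
$S(I_C)=I_{C'}$ for a dense set of $k$--curvettes. Hence
$S(\Gamma)=\Gamma'$.

A general point of $\Gamma$ is smooth, and it gives curvettes $C$ on
$X$ and $\bar C$ on $Y$ with $S(I_C)=I_{\bar C}$. The induced linear
isomorphism $S_C\colon B_C\to B_{\bar C}$, together with $S|_{I_C}$,
identifies the tangent spaces $B_C\partial$ and $B_{\bar C}\partial'$.
Since $\partial$ is onto, the linear endomorphisms of $B_C$ which
preserve $B_C\partial$ under composition are exactly the
multiplications by elements of $B_C$. So $S_C$ conjugates
multiplications to multiplications. As $S_C(1)=1$, it is an
isomorphism of algebras.

A polynomial in elements of $Q^*$ therefore vanishes in $B_C$ if and
only if the same polynomial in their images vanishes in $B_{\bar C}$.
These curvettes $C$ and $\bar C$ are dense in $\mathcal J$ and
$\mathcal J'$. An element of $\mathcal A$ or $\mathcal A'$ vanishing
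on a dense set of curvettes is zero, as one sees from its leading
coefficient in $u$. So $Q^*$ and $Q'^*$ satisfy the same polynomial
relations.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The case of a hypersurface}

We prove Corollary \ref{cor:hyp}, beginning with (1). The ring
$G=\CC[x,y,z]/(f_d)$ is a domain, so the $\mm_X$--adic order is a
divisorial valuation $v$, with graded ring $G$. The generating form
$\omega=dx\wedge dy/(\partial f/\partial z)$ has level $d-3$, and
$P_i\cong G_{d-3-i}$. So Proposition \ref{prop:higher} applies with
$j=1$ and $J=s=d-4$. Replace $f$ by the conjugate which it provides.

By Theorem \ref{numerical}, $Y$ is Gorenstein. Its generating form has
level $d-3$, since this depends only on the graph. Dividing by the
generating forms, we regard $S$ as a map from $\mm_X/\mm_X^{s+1}$ to
$\mm_Y/F_Y((s+1)E_v)$, and we choose representatives of its values in
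$\mm_Y$. Take $\eta_0=z\omega$. Reducing the isomorphism of
Proposition \ref{prop:higher} modulo nilpotents shows that the initial
forms of $Sx,Sy,Sz$ generate a copy of $G$ in $\gr_v\OO_Y$. The
Hilbert functions agree, so this copy is all of $\gr_v\OO_Y$. Hence
$Sx,Sy,Sz$ generate $\mm_Y$, and $v$ is also the $\mm_Y$--adic order.
This proves (1) when $s=1$.

Let $s\ge2$. Work in the local ring of $\tY$ along $E_v'$, with
uniformizer $u$, and consider the unit $\epsilon=S(z^2)/(Sz)^2$. For
$g,h\in\mm_X$, the relation $gh/z=(g/z)(h/z)(z^2/z)$ gives
\[
 S(gh)\equiv\epsilon\,Sg\,Sh\pmod{u^{s+1}}.
\]
So $\epsilon\,\mm_Y^2\subset\OO_Y+(u^{s+1})$. Suppose that
$\epsilon_0\in\OO_Y$ and that $\epsilon-\epsilon_0$ has order
$i\le s-2$. Its initial form then multiplies $G_2$ into $G_{i+2}$.
Since $G$ has depth two, this initial form lies in $G_i$, and we can
improve $\epsilon_0$. By induction there is a unit
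$\epsilon_0\in\OO_Y$ with $\epsilon\equiv\epsilon_0\pmod{u^{s-1}}$.

Put $(x_1,y_1,z_1)=\epsilon_0\cdot(Sx,Sy,Sz)$. The isomorphism of
Proposition \ref{prop:higher} takes $x/z$, $y/z$ and $z=z^2/z$ to
$x_1/z_1$, $y_1/z_1$ and $z_1$. Apply it to the relation
\[
 \sum_{i<s}z^if_{d+i}(x/z,y/z,1)=0\quad\text{in }\mathcal A.
\]
We obtain $f(x_1,y_1,z_1)\in\mm_Y^{d+s}=\mm_Y^{2d-4}$. So in the
coordinates $x_1,y_1,z_1$, some series congruent to $f$ modulo degree
$2d-4$ vanishes on $Y$. It has order $d=\mult Y$, so it is an equation
of $Y$. This proves (1).

For (2), let $Y$ have an equation congruent to $f$ modulo degree
$2d-2$. One blow-up of $\CC^3$ resolves both $X$ and $Y$. The two
resolutions contain the same subscheme $Z=(d-2)E$, with the same
bundle $\OO(E)|_Z$. Every $2$--form has polar divisor at most $Z$, so
by duality \eqref{eq:pic} applies to $Z$ on both surfaces.

Near each point of $E$ there are ambient coordinates $(u,t_1,t_2)$ in
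which the exceptional plane is $\{u=0\}$, and
\[
 \tX=\{t_2=0\},\qquad\tY=\{t_2=u^{d-2}c(u,t_1)\}.
\]
Projection gives an isomorphism between these germs which is the
identity on $Z$. Use these isomorphisms to transport the strict
transforms of a tuple of functions. The graph is unchanged, and the
divisors remain principal by \eqref{eq:pic}. The argument is
symmetric, so $\PAL(X)=\PAL(Y)$.\qed

\begin{remark}\label{rk:Qbar}
Let $d\ge6$, let $f_d$ have algebraically independent coefficients,
and let $f_{d+1}$ lie outside the Jacobian ideal of $f_d$. By Hensel's
lemma there is a ring automorphism of $\CC[[x,y,z]]$ which fixes
$x,y,z$ and adds prescribed linear forms to those coefficients. We can
choose it to take $f_d$ to $f_d+f_{d+1}$. By Remark \ref{rk:abstract}
the two singularities have the same principal analytic link theory.
But no change of coordinates and of the equation makes $f_d+f_{d+1}$
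homogeneous modulo degree $d+2$. So Corollary \ref{cor:hyp}(1) fails
for $X=\{f_d=0\}$.
\end{remark}

\section{Proof of Theorem \ref{matroid}}

Fix $X=X(\lambda)$, with central curve $E_v$, and let $A$, $N$ and
$j=N-A$ be as in the proof of Example \ref{ex:Brieskorn}. Since $M$ is
a homology sphere, $\Cl(X)=V$. Pinkham's formula
$p_g=\sum_{i\ge0}h^1(\lfloor iD\rfloor)$ \cite{Pinkham} gives
$V=V_v^1$, and we have $V_v^{N+1}=0$. Each $P_i$ is a complete linear
system on $E_v\cong\mathbb P^1$. So the lines $\ell_p$ at any
$\dim P_i$ distinct smooth points of $E$ span $Q_i$. Finally
$Q_j\cong\CC^2$, and $e_j$ is an isomorphism.

\step{The link}
Order the points of $\MM$, and write $ab$ for the line of $\MM$
through $a$ and $b$. The link $L(\MM)$ has one colour for each of the
$n$ end-knots $\{z_i=0\}$. For each noncollinear triple $a<b<c$ it has
two further colours,
\begin{align*}
 D^+_{abc}&=C_{a,ab}+C_{b,bc}+C_{c,ca}+R^+_{abc},\\
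 D^-_{abc}&=C_{b,ab}+C_{c,bc}+C_{a,ca}+R^-_{abc}.
\end{align*}
All their components are curvettes of $E_v$, placed as follows.
\begin{itemize}
\item Each line $B$ of $\MM$ has its own point $p_B\in E_v$, and each
 occurrence of a symbol $C_{a,B}$ denotes a separate curvette at
 $p_B$. Occurrences of $C_{a,B}$ and $C_{b,B}$ have contact $j$ if
 $a\ne b$, and contact $N+1$ if $a=b$.
\item Each triple has $p_g(X)+1$ further points of its own. Through
 each of them pass one curvette of $R^+_{abc}$ and one of $R^-_{abc}$,
 with contact $j+1$.
\end{itemize}
These data determine the graph of $L(\MM)$.

\step{From the matroid to the link}
Suppose that $\MM$ is realized by points $q_a$ of the complex
projective plane. After a general projective transformation they lie
in the affine plane $Q_j$, and the lines $B$ have distinct directions
$\ell_{p_B}$, with $p_B$ smooth on $E$. By \eqref{eq:abel} we can
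choose the $C_{a,B}$, with the required contacts, so that
$[C_{a,B}-C_{b,B}]$ has image $q_a-q_b$ in $Q_j$. The first three
terms of $D^+_{abc}$ and $D^-_{abc}$ then differ by a class in
$V_v^{j+1}$.

Take any further distinct points for $R^+_{abc}$. Their lines span
every $Q_i$. By correcting successively the coefficients of
$u,u^2,\dots$ in the equations of its curvettes, we can make
$D^+_{abc}$ principal. Similarly, changing $R^+_{abc}$ in orders at
least $j+1$ gives an $R^-_{abc}$ for which $D^-_{abc}$ is principal.
At order $j+1$ we can take all the changes to be nonzero, because the
lines still span $Q_{j+1}$ when any one of the points is omitted. So
the contacts are as prescribed, and $L(\MM)\in\PAL(X)$.

\step{From the link to the matroid}
Suppose that $L(\MM)\in\PAL(Y)$ for some $Y$. The End-Curve Theorem
\cite[Theorem 4.1]{NW} says that a singularity with homology sphere
link on which all end-knots are principal is a complete intersection.
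So $Y$ has a generating form $\omega'$, of level $N$.

Let $z_1',z_2'$ cut out the first two end-knots. The orders of these
functions and the divisors of their initial forms are determined by
the graph. So, as on $X$, the forms $(z_1')^{a_1}\omega'$ and
$(z_2')^{a_2}\omega'$ have level $j$, their leading coefficients do
not vanish at smooth points of $E'$, and their ratio is a coordinate
on $E_v'$. Pairing with them gives a map $Q_j'\to\CC^2$ which takes
the lines at distinct smooth points to distinct lines.

Let $q_{ab}\in\CC^2$ be the image of $[C_{a,ab}-C_{b,ab}]$. It does
not depend on the occurrences chosen. It is nonzero, and its direction
determines, and is determined by, the line $ab$. We have
\[
 q_{ab}+q_{bc}+q_{ca}=0
\]
for all triples. This is clear for collinear triples, and for the
others it holds because $D^+_{abc}$ and $D^-_{abc}$ are principal. So
$q_{ab}=q_a-q_b$ for distinct points $q_a\in\CC^2$. Three of these are
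collinear exactly when $ab=bc$. Hence they realize $\MM$.

\step{Links with few colours}
There are finitely many matroids with at most $3t$ points. Each of
them which is not realizable over $\CC$ is also not realizable in any
sufficiently large characteristic. Let $\MM$ be the projective plane
over $\mathbb F_p$ for a large prime $p$. It is not realizable over
$\CC$, but its restrictions to at most $3t$ points are. Any $t$
colours of $L(\MM)$ occur in the link of such a restriction of rank
three. So they form a link in $\PPL(M)$, whereas
$L(\MM)\notin\PPL(M)$.\qed

\begin{thebibliography}{99}

\bibitem{Andreotti} A. Andreotti, \emph{On a theorem of Torelli},
Amer. J. Math. \textbf{80} (1958), 801--828.

\bibitem{Artin66} M. Artin, \emph{On isolated rational singularities
of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{Artin69} M. Artin, \emph{Algebraic approximation of
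structures over complete local rings}, Publ. Math. IH\'ES \textbf{36}
(1969), 23--58.

\bibitem{Cartwright} D. Cartwright, \emph{Lifting matroid divisors on
tropical curves}, arXiv:1502.03759.

\bibitem{CDH} B. Castle, I. Dan-Cohen and A. Hasson, \emph{A curve and
its abstract generalized Jacobian}, arXiv:2605.09155.

\bibitem{KLOS} J. Koll\'ar, M. Lieblich, M. Olsson and W. Sawin,
\emph{Topological reconstruction theorems for varieties},
arXiv:2003.04847.

\bibitem{Laufer} H. B. Laufer, \emph{On rational singularities}, Amer.
J. Math. \textbf{94} (1972), 597--608.

\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988,
527--543.

\bibitem{NN1} J. Nagy and A. N\'emethi, \emph{The Abel map for surface
singularities I. Generalities and examples}, arXiv:1809.03737.

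\bibitem{NN2} J. Nagy and A. N\'emethi, \emph{The Abel map for surface
singularities II. Generic analytic structure}, arXiv:1809.03744.

\bibitem{NN3} J. Nagy and A. N\'emethi, \emph{Lipschitz inner rates of
normal surface singularities}, arXiv:2611.12380.

\bibitem{NNP} A. N\'emethi, W. D. Neumann and A. Pichon,
\emph{Principal analytic link theory in homology sphere links},
arXiv:0909.1348.

\bibitem{Neumann} W. D. Neumann, \emph{A calculus for plumbing applied
to the topology of complex surface singularities and degenerating
complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981),
299--344.

\bibitem{NP} W. D. Neumann and A. Pichon, \emph{Complex analytic
realization of links}, arXiv:math/0610348.

\bibitem{NW} W. D. Neumann and J. Wahl, \emph{Complex surface
singularities with integral homology sphere links}, Geom. Topol.
\textbf{9} (2005), 757--811.

\bibitem{Pinkham} H. Pinkham, \emph{Normal surface singularities with
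$\CC^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Watanabe} K.-i. Watanabe, \emph{Some remarks concerning
Demazure's construction of normal graded rings}, Nagoya Math. J.
\textbf{83} (1981), 203--211.

\bibitem{Zilber} B. Zilber, \emph{A curve and its abstract Jacobian},
Int. Math. Res. Not. (2014), 1425--1439.

\end{thebibliography}

\end{document}
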